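\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand{\pal}{\partial}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Classification of Semisimple Frobenius Manifolds\\ with a Continuum of Canonical Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify germs of infinite-dimensional semisimple Frobenius manifolds at points where the multiplication by the Euler vector field has simple spectrum filling finitely many analytic curves. Every skew-symmetric operator having the unit as an eigenvector is the grading operator of a unique formal germ. For a singular integro-differential operator this germ converges if and only if the order is at most one. The resulting analytic germs depend on a function of two variables and include the Frobenius manifold of the 2D Toda hierarchy. For all of them we construct canonical coordinates, prove completeness of the first integrals of the Principal Hierarchy and solve the analytic Cauchy problem by the hodograph method.
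\end{abstract}

\section{Introduction}

\subsection{Semisimple Frobenius manifolds in finite and infinite dimension}

Frobenius manifolds describe the dispersionless limits of a large class of integrable hierarchies with one spatial variable \cite{D,DZ}. Denote by $\cU$ the operator of multiplication by the Euler vector field and by $\mu$ the grading operator. Near a point where the eigenvalues of $\cU$ are distinct, an $n$-dimensional Frobenius manifold is the base of the isomonodromic deformation of
\begin{equation}\label{lin}
\frac{d}{d\zeta}-\cU-\frac{\mu}{\zeta}.
\end{equation}
Dubrovin's local classification \cite[Lecture 3]{D} says that the coefficients of \eqref{lin} at one point, together with a suitable eigenvector of $\mu$, can be prescribed freely and determine the germ. The Stokes matrix of \eqref{lin} provides first integrals of the deformation.

G.~Carlet, B.~Dubrovin and L.~Ph.~Mertens \cite{CDM} found an infinite-dimensional Frobenius manifold $M_0$ underlying the 2+1 equation $u_{tt}-u_{yy}=(e^u)_{xx}$, the dispersionless 2D Toda equation. Its canonical coordinates are labelled by the points of a closed curve. Further examples, related to the KP, BKP, Toda and Whitham hierarchies, appeared in \cite{R,WX,WZ,MWZ1,MWZ2}. Each of them comes from an explicit construction. To our knowledge no general existence theorem has been available.

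Two of the problems raised in \cite{CDM} are to classify infinite-dimensional semisimple Frobenius manifolds, and to obtain from them complete sets of first integrals and general solutions of dispersionless systems. We solve the local form of both problems in the setting described below. In contrast with the finite-dimensional theory, the deformation of \eqref{lin} may diverge. Our main theorem determines exactly when it converges, for operators $\mu$ built from differentiations and Cauchy integrals.

\subsection{Frobenius manifolds with a one-dimensional spectrum}

Let $\Sigma\subset\C$ be a finite disjoint union of oriented analytic Jordan curves and of points. Let $A$ be the algebra of complex-valued analytic functions on $\Sigma$. The coordinate of $\C$ defines an element $p\in A$, and we write $(p,q)$ for the coordinates on $\Sigma\times\Sigma$. A function and the operator of multiplication by it are denoted by the same letter.

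Parametrize every curve analytically by the circle $|z|=1$. Let $e_\alpha$ run through the monomials $z^n$ on the individual curves, extended by zero, and the indicator functions of the isolated points. The \emph{weight} $|\alpha|$ is $|n|$ in the first case and $0$ in the second. Then $A$ is the union of the Banach algebras $A_r$, $r>0$, with the norms
$$
\Big\|\sum f_\alpha e_\alpha\Big\|_r=\sum|f_\alpha|\,e^{r|\alpha|}.
$$
A multilinear map $A^k\to A$ is \emph{bounded} if for every $r>0$ it restricts to a bounded map $A_r^k\to A_{r'}$ for some $r'>0$. All operators, and all coefficients of formal power series in $v\in A$, are assumed to be bounded. A series is \emph{convergent} if for every $r>0$ there are $r',c>0$ such that its coefficient of degree $k$ has norm at most $c^{k+1}$, with all arguments in $A_r$ and values in $A_{r'}$.

A \emph{density} $\omega$ consists of an analytic 1-form without zeros on each curve and a nonzero mass at each isolated point. It defines the bilinear form
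\begin{equation}\label{metric}
\langle a,b\rangle=\int_\Sigma ab\,\omega .
\end{equation}

We work in flat coordinates $v\in A$ and write $\pal_a$ for the derivative along $a\in A$. A formal \emph{Frobenius structure, semisimple at the origin,} is a formal series of commutative associative products $a\circ b=C_a(v)b$ with the unit $e=1$ such that
$$
C_a(0)b=ab,\qquad \pal_aC_b=\pal_bC_a,
$$
and all $C_a$ are symmetric with respect to \eqref{metric}. Thus $\langle a\circ b,c\rangle=\pal_a\pal_b\pal_cF$, where $F$ solves the WDVV equations. The structure is a formal \emph{Frobenius manifold} of charge $d$ if it is equipped with an Euler vector field
\begin{equation}\label{euler}
E=E_0+\Big(1-\frac d2-\mu\Big)v,\qquad {\rm Lie}_E(\circ)=\circ,
\end{equation}
where $\mu$ is skew-symmetric. It is \emph{tame} if $E_0:\Sigma\to\C$ is an embedding. In that case we replace $\Sigma$ by its image, so that $E_0=p$ and $\Sigma$ is the spectrum of $\cU=C_E$ at the origin. Isomorphisms are bounded invertible linear maps preserving all these structures. For finite $\Sigma$ these are the usual definitions.

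Let $\Pi$ be the projector onto the span of the monomials $z^n$, $n\geq0$, on the curves. An operator is of \emph{Cauchy type} if it has the form
\begin{equation}\label{cauchy}
P_+\Pi+P_-(1-\Pi)+K,
\end{equation}
where $P_\pm$ are differential operators on the curves with analytic coefficients and $K$ is an integral operator with an analytic kernel on $\Sigma\times\Sigma$. The operators $P_\pm$ are determined by the action on $z^n$ for $n\to\pm\infty$. The larger of their orders is the \emph{order} of \eqref{cauchy}; it is zero if $P_\pm=0$. The commutator of $\Pi$ with a differential operator has an analytic kernel, and a change of parametrization alters $\Pi$ by an analytic kernel. So the operators of Cauchy type form an algebra which depends only on $\Sigma$.

\subsection{Main results. The classification}

\begin{theorem}\label{t-formal}
Isomorphism classes of tame formal Frobenius manifolds of charge $d$ correspond bijectively to triples $(\Sigma,\omega,\mu)$, where $\mu$ is a skew-symmetric operator satisfying
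\begin{equation}\label{unit}
\mu 1=-\frac d2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{t-main}
Suppose that $\mu$ is of Cauchy type. Then the following conditions are equivalent.

{\rm (i)} The Frobenius manifold with the data $(\Sigma,\omega,\mu)$ is convergent.

{\rm (ii)} The order of $\mu$ is at most one.

{\rm (iii)} There are an analytic vector field $\xi$ on the curves and a symmetric analytic function $\gamma$ on $\Sigma\times\Sigma$ such that
\begin{equation}\label{normal}
\mu f=\xi f+\frac12({\rm div}\,\xi)f+{\rm p.v.}\!\int_\Sigma\frac{\gamma(p,q)}{p-q}\,f(q)\,\omega(q).
\end{equation}
\end{theorem}

Here $\xi$ has complex coefficients and ${\rm Lie}_\xi\,\omega=({\rm div}\,\xi)\,\omega$. At an isolated point $p$ the term $q=p$ is omitted and we put $\gamma(p,p)=0$.

Thus the tame analytic germs with a grading operator of Cauchy type are classified by the quadruples $(\Sigma,\omega,\xi,\gamma)$ satisfying \eqref{unit}. This constraint is mild. It forces $d\int\omega=0$. Conversely, assume this equality and take any operator $\mu_0$ of the form \eqref{normal}. Put $g=\mu_01+d/2$ and choose $b$ with $\langle b,1\rangle=1$. Then $\mu_0-g\langle b,\cdot\rangle+b\langle g,\cdot\rangle$ satisfies \eqref{unit}. So $\Sigma$ and $\xi$ are arbitrary, and the kernel in \eqref{normal} is arbitrary up to a correction of rank two.

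We call the manifolds of Theorem \ref{t-main} Frobenius manifolds of \emph{first order}. Semisimplicity was assumed only at the origin. It propagates to the nearby points.

\begin{theorem}\label{t-can}
A Frobenius manifold of first order admits a convergent change of coordinates $u=v+O(v^2)\in A$, with convergent inverse, such that
\begin{equation}\label{can}
du(a\circ b)=du(a)\,du(b),\qquad du(e)=1,\qquad du(E)=p+u-\xi u .
\end{equation}
For every $r>0$, all sufficiently small $v\in A_r$ are semisimple tame points, and at each of them the grading operator again has the form \eqref{normal}.
\end{theorem}

\begin{remark}
The term $\xi u$ has no finite-dimensional counterpart. It accounts for the \emph{pair} of superpotentials on which the construction of \cite{CDM} is based. Let $\Sigma$ be one curve and let $\xi$ have no zeros. On the universal covering of $\Sigma$ choose $w\neq0$ and $u_0$ with $\xi w=w$ and $u_0-\xi u_0=p$. Put $\lambda=-u_0-u$ and $\bar\lambda=w-\lambda$. A point of the manifold becomes a curve $(\lambda,\bar\lambda)$ in $\C^2$, and \eqref{can} gives
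$$
e=(-1,1),\qquad E=(\lambda-\xi\lambda,\ \bar\lambda-\xi\bar\lambda),\qquad
du(E)=\sigma\bar\lambda+(\sigma-1)\lambda,\quad \sigma=\frac{d\lambda}{dw}.
$$
Up to a reparametrization of the curve, these are the formulae found in \cite{CDM} for $M_0$.
\end{remark}

If no Euler vector field is prescribed, no tameness assumption is needed, and the functional freedom grows by one variable. In the next statement $\Sigma$ is embedded in $\C$ in an arbitrary way.

\begin{theorem}\label{t-wdvv}
For given $\Sigma$ and $\omega$, the formula $Q(\tau)=C_p(\tau p)$ is a bijection between formal Frobenius structures and formal series of symmetric operators with $Q(0)=p$ and $Q(\tau)1=p$. The structure is convergent whenever
\begin{equation}\label{Q}
Q(\tau)f=pf+\int_\Sigma K(p,q,\tau)\big(f(q)-f(p)\big)\,\omega(q),
\end{equation}
where $K$ is analytic near $\Sigma\times\Sigma\times\{0\}$, symmetric in $p,q$ and zero at $\tau=0$.
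\end{theorem}

Theorem \ref{t-formal} is proved in Section \ref{s-formal}. The convergence statements are proved in Section \ref{s-conv}, and divergence for operators of higher order in Section \ref{s-div}.

\subsection{The Principal Hierarchy and the 2D Toda lattice}

The \emph{primary flows} of a Frobenius manifold are $v_t=a\circ v_x$, $a\in A$. Define operators $S_n(v)$ and functions $\theta_{a,n}(v)$, vanishing at the origin, by
\begin{equation}\label{S}
S_0=1,\qquad \pal_bS_{n+1}=C_bS_n,\quad S_{n+1}(0)=0,\qquad \nabla\theta_{a,n}=S_na .
\end{equation}
The $\theta_{a,n}$ are the Hamiltonian densities of the \emph{Principal Hierarchy} \cite{DZ}, here normalized at the origin. Its flows are $v_t=\nabla\theta_{a,n}\circ v_x$. We consider functions $h(v)$ whose gradient with respect to \eqref{metric} is a convergent $A$-valued series. Such a function is a \emph{first integral} if it is a conserved density of all primary flows.

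\begin{theorem}\label{t-hod}
For every Frobenius manifold of first order the following statements hold.

{\rm (i)} The first integrals are exactly the sums ${\rm const}+\sum_{n\geq0}\theta_{a_n,n}$ for which $\sum a_n\tau^n/n!$ has a positive radius of convergence in some $A_r$. The $a_n$ are unique. If $a:\Sigma\to\C$ is an embedding, then every $h(v)$ conserved by the single flow $v_t=a\circ v_x$ is a first integral.

{\rm (ii)} Let $v_0(x)$ be a holomorphic germ with values in some $A_r$, such that $v_0(0)=0$ and $v_0'(0)$ has no zeros on $\Sigma$. There is a first integral $h$, unique up to a constant, with $\nabla h(v_0(x))=xe$. For any first integral $g$, the equation
\begin{equation}\label{hod}
\nabla h(v)=xe+t\,\nabla g(v)
\end{equation}
has a unique holomorphic solution $v(x,t)$ with $v(0,0)=0$. It solves the Cauchy problem
$$
v_t=\nabla g(v)\circ v_x,\qquad v(x,0)=v_0(x).
$$
\end{theorem}

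Let us locate $M_0$ in the classification. Its points are pairs
$$
\lambda(z)=z+O(1),\qquad \bar\lambda(z)=\frac{\bar u_{-1}}z+\bar u_0+\dots,\qquad \bar u_{-1}\neq0,
$$
holomorphic for $1\leq|z|<\infty$ and $0<|z|\leq1$ respectively, such that $w=\lambda+\bar\lambda$ embeds the unit circle as a positively oriented curve around $0$. The bar does not denote complex conjugation.

\begin{prop}\label{p-toda}
Let $(\lambda,\bar\lambda)\in M_0$. Suppose that $\lambda'$ and $\bar\lambda'$ have no zeros in their domains and that
$$
p(z)=\frac{\lambda'\bar\lambda-\lambda\bar\lambda'}{w'}
$$
embeds the unit circle in $\C$. Then the germ of $M_0$ at this point is of first order, with $d=1$ and
\begin{equation}\label{toda}
\omega=-\frac1{2\pi i}\,\frac{w'\,dz}{z^2\lambda'\bar\lambda'},\qquad
\xi=w\frac{\pal}{\pal w},\qquad
\gamma=-z\zeta\left(\frac{p(z)-p(\zeta)}{z-\zeta}\right)^2 .
\end{equation}
The densities of the Principal Hierarchy are complete, in the sense of Theorem \ref{t-hod}{\rm (i)}, for the single 2D Toda flow $\pal/\pal\bar s_1$ of \cite{CDM}.
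\end{prop}

\begin{exam}
The assumptions are open, and they hold for $\lambda=z-\kappa/z$, $\bar\lambda=\kappa/z$ with $0<|\kappa|<1$. So $M_0$ is recovered from the counterclockwise circle $|p|=2|\kappa|$ with
$$
\omega=\frac1{2\pi i}\,\frac{8\kappa\,dp}{p^2(p^2+4\kappa)},\qquad \xi=-p\frac{\pal}{\pal p},\qquad \gamma=-pq .
$$
On the other hand, the unit circle with $\omega=dp/p$ and $\mu=(p\,\pal/\pal p)^3$ defines a divergent solution of the WDVV equations.
\end{exam}

Theorem \ref{t-hod} and Proposition \ref{p-toda} are proved in Section \ref{s-hier}.

\begin{remark}
In finite dimension, reconstruction from initial data is due to Dubrovin \cite{D} and, in greater generality, to Hertling and Manin \cite{HM}, following Malgrange; see also \cite{DH}. Section \ref{s-formal} adapts the unfolding argument of \cite{HM}. Convergence is automatic in those works, and it is the main issue here. To prove it we conjugate $\cU$ to a multiplication operator, in the spirit of Friedrichs' perturbation theory of continuous spectra \cite{F}. Equation \eqref{hod} is the generalized hodograph equation of Tsarev \cite{T}, who established completeness for systems with finitely many components.
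\end{remark}

\begin{remark}
The Principal Hierarchy of $M_0$ was computed by Carlet and Mertens \cite{CM}. Carlet and Hern\'andez Iglesias \cite{CH} studied \eqref{lin} for $M_0$. They found that its formal solutions are not determined by their leading terms, and obtained an analogue of the Stokes matrices from weak solutions. Our parameters are the coefficients of \eqref{lin}. We do not claim a parametrization by Stokes data.
\end{remark}

\section{Construction of formal Frobenius manifolds}\label{s-formal}

Extend $f\in A$ holomorphically to a neighbourhood of the curves, and as a constant near each isolated point. Let $\cU=p+N$ be an operator series such that $N$ has no constant term. Put $R_\zeta=(\zeta-p)^{-1}$ and
\begin{equation}\label{calc}
f(\cU)=\frac1{2\pi i}\oint f(\zeta)(\zeta-\cU)^{-1}d\zeta
=f+\sum_{l\geq1}\frac1{2\pi i}\oint f(\zeta)\,R_\zeta(NR_\zeta)^l\,d\zeta .
\end{equation}
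The contour is the boundary of a thin neighbourhood of $\Sigma$. Each degree receives finitely many contributions, and they are bounded. The same formula applies when $f$ is itself a series. The operators $f(\cU)$ commute with $\cU$ and with one another. They are symmetric if $\cU$ is.

\begin{lemma}\label{l-comm}
For every $a\in A$ there is a unique operator series $C_a$ with $[C_a,\cU]=0$ and $C_a1=a$. It has the form $f(\cU)$, and its terms of degree $\leq k$ depend only on the terms of $\cU$ of degree $\leq k$. Moreover, if $[T,\cU]=O(v^k)$ and $T1=O(v^k)$, then $T=O(v^k)$.
\end{lemma}

\begin{proof}
The map $f\mapsto f(\cU)1$ is the identity plus terms raising the degree. So it is invertible, which gives existence. Suppose that $T$ has nonzero terms of degree less than $k$. The lowest one commutes with $p$ and annihilates $1$. Hence it annihilates all rational functions with poles outside $\Sigma$. By Runge's theorem every element of $A$ is a limit of such functions in some $A_r$. So this term vanishes, a contradiction.
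\end{proof}

The lemma and its proof remain valid if the series depend on an additional formal variable $\tau$. We treat two cases together:
\begin{itemize}
\item[(a)] $\cD T=T-[\mu,T]$ with $\mu$ skew-symmetric, and $\cU_0=p$;
\item[(b)] $\cD T=\pal_\tau T$, and $\cU_0=Q(\tau)$ as in Theorem \ref{t-wdvv}.
\end{itemize}
In both cases $\cD$ preserves symmetry, and
\begin{equation}\label{leib}
[T_1,T_2]=0\quad\Longrightarrow\quad[\cD T_1,T_2]+[T_1,\cD T_2]=0 .
\end{equation}

\begin{lemma}\label{l-unf}
Let $C_a$ be attached to $\cU$ by Lemma \ref{l-comm}. The system
\begin{equation}\label{main}
\pal_a\cU=\cD C_a\quad(a\in A),\qquad \cU|_{v=0}=\cU_0,
\end{equation}
has a unique solution. The operators $C_a$, taken at $\tau=0$ in case {\rm (b)}, define a formal Frobenius structure.
\end{lemma}

\begin{proof}
The radial equation, obtained by putting $a=v$, expresses the term of degree $k+1$ of $\cU$ through the terms of degree $\leq k$. It therefore determines $\cU$. The same induction shows that $\cU$ and $C_a$ are symmetric.

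Consider the 1-form $\mathcal E_a=\pal_a\cU-\cD C_a$. Suppose that $\mathcal E=O(v^k)$, which is trivially true for $k=0$. Put $T=\pal_aC_b-\pal_bC_a$, so that $T1=0$. Differentiating $[C_a,\cU]=[C_b,\cU]=0$ and using \eqref{leib}, we get
$$
[T,\cU]=[C_a,\pal_b\cU]+[\pal_a\cU,C_b]=O(v^k).
$$
By Lemma \ref{l-comm}, $T=O(v^k)$. Hence $\pal_a\mathcal E_b-\pal_b\mathcal E_a=-\cD T=O(v^k)$, and the part of $\mathcal E$ of degree $k$ is closed. It also vanishes on the radial vector field, so it is zero by Cartan's formula. By induction $\mathcal E=0$ and $\pal_aC_b=\pal_bC_a$.

Finally, $C_ab=C_aC_b1$ is symmetric in $a$ and $b$. The uniqueness in Lemma \ref{l-comm} gives $C_{a\circ b}=C_aC_b$, $C_1=1$ and $C_a=a$ at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-formal}]
Put $\nu=1-d/2-\mu$. The condition ${\rm Lie}_E(\circ)=\circ$ reads
$$
\pal_EC_a+C_{\nu a}=C_a+[\nu,C_a].
$$
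For $\cU=C_E$ the left hand side equals $\pal_a\cU$. So the condition is equivalent to \eqref{main} in case (a). Taking $a=1$ and applying both sides to $1$ gives \eqref{unit}. By Lemma \ref{l-unf} the triple determines the manifold.

Conversely, given a triple, solve \eqref{main} and put $E=\cU1$. Then $\cU=C_E$, and \eqref{unit} gives $\pal_aE=a-\mu a+C_a\mu1=\nu a$. So $E$ is an Euler vector field. An isomorphism preserves the spectrum of $\cU(0)$, commutes with $p$ and fixes $1$. It is therefore the identity, and different triples give non-isomorphic manifolds.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{t-wdvv}]
For a given structure, the series $\cU=C_p(v+\tau p)$ solves \eqref{main} in case (b), with the attached operators $C_a(v+\tau p)$. So $Q$ determines the structure. Conversely, let $\cU(v,\tau)$ solve \eqref{main}. Then $\pal_a(\cU1)=\pal_\tau a=0$, so $\cU1=p$ and $\cU=C_p$. Equation \eqref{main} with $a=p$ now gives $\cU(v,\tau)=\cU(v+\tau p,0)$. Hence the structure at $\tau=0$ has the prescribed $Q$.
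\end{proof}

\section{Convergence and canonical coordinates}\label{s-conv}

We first check the equivalence of (ii) and (iii) in Theorem \ref{t-main}. The transpose of $\Pi$ is $1-\Pi$ modulo analytic kernels. So skew-symmetry of \eqref{cauchy} implies that $-P_-$ is the transpose of $P_+$. If the order is at most one, this gives $P_\pm=D\pm b$, where $b$ is a function and
$$
D=\xi+\tfrac12\,{\rm div}\,\xi
$$
is skew-symmetric. On a curve $2\Pi-1$ is the principal value Cauchy integral. Hence $b(2\Pi-1)+K$ has the form of the integral in \eqref{normal}, and its skew-symmetry means that $\gamma$ is symmetric. The converse is clear.

Now let $\mu=D+B_0$ with $B_0$ of order zero. We will rewrite \eqref{main} as a system which loses only one derivative. The derivatives are counted by means of the following majorants.

Call \emph{elementary} the functions $e_\alpha$ and the operators of multiplication by them, with weight $|\alpha|$. Call elementary also the following objects, with weight $|\alpha|+|\beta|$:
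\begin{itemize}
\item the functions $e_\alpha(p)e_\beta(q)$ on $\Sigma\times\Sigma$;
\item the operators $e_\alpha\Pi e_\beta$;
\item the matrix units $e_{\alpha\beta}$, which send $e_\beta$ to $e_\alpha$ and the other basis vectors to zero.
\end{itemize}
Let $G(s)$ be a power series with nonnegative coefficients. For a function or an operator $y$ we write $y\ll G$ if there is an expansion $y=\sum c_jy_j$ in elementary objects of weights $n_j$ such that $\sum|c_j|e^{sn_j}$ is dominated by $G(s)$ coefficientwise. For series in further variables the relation is also understood coefficientwise. The symbol $c(s)$ stands for convergent series with nonnegative coefficients.

Functions on $\Sigma\times\Sigma$ act on operators by the linear extension of the rule
$$
\big(g(p)h(q)\big)*T=g\,T\,h ,
$$
that is, by multiplying the kernel. Put
$$
\Delta f=\frac{f(p)-f(q)}{p-q},
$$
with the value $0$ at $(p,p)$ if $p$ is isolated.

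\begin{lemma}\label{l-maj}
{\rm (i)} A function is analytic, and an operator is of Cauchy type of order zero, if and only if it has a convergent majorant $G$. The norm of such an element of $A_r$, or operator on $A_r$, is at most $G(r)$.

{\rm (ii)} Majorants multiply under products, under the action of operators on functions, and under $*$.

{\rm (iii)} If $f\ll G$ and $T\ll G$, then $\xi f$, $\Delta f$ and $[D,T]$ are $\ll c(s)(G+\pal_sG)$, where $c(s)$ does not depend on $f$, $T$ or $G$.
\end{lemma}

\begin{proof}
We have $\Pi z^n\Pi=z^n\Pi$ for $n\geq0$ and $\Pi z^n\Pi=\Pi z^n$ for $n\leq0$. It follows that each operation in (ii) sends two elementary objects either to zero or to an elementary object, whose weight is at most the sum of the two weights. This proves (ii) and the norm estimate. The operator $z^m\Pi z^n-z^{m+n}\Pi$ is, up to sign, a sum of $|n|$ matrix units of weight at most $|m|+|n|$. Together with the exponential decay of the Fourier coefficients of analytic functions, this gives (i).

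It suffices to prove (iii) for elementary objects. The claim on $\xi f$ is clear. On the square of one curve, $\Delta z^n$ is the product of a fixed analytic function and of $(z^n-\zeta^n)/(z-\zeta)$. The latter is, up to sign, a sum of $|n|$ monomials of weight at most $|n|+1$. On a product of different components $1/(p-q)$ is analytic. Next,
$$
[D,e_\alpha\Pi e_\beta]=(\xi e_\alpha)\,\Pi\,e_\beta+e_\alpha[D,\Pi]e_\beta+e_\alpha\,\Pi\,(\xi e_\beta),
$$
and $[D,\Pi]$ has an analytic kernel. Finally, composing $e_{\alpha\beta}$ with $z\pal_z$ on the left or on the right multiplies it by $\pm|\alpha|$ or $\pm|\beta|$. This gives the estimate for $De_{\alpha\beta}$ and $e_{\alpha\beta}D$.
\end{proof}

Let $U=p+O(t)$ be a series of functions and $\Psi=1+O(t)$ a series of operators of Cauchy type of order zero. Put
\begin{equation}\label{BW}
\psi=\Psi1,\qquad B=\Psi\mu\Psi^{-1}-D=\big(\Psi B_0-[D,\Psi]\big)\Psi^{-1},\qquad
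W_f=\frac{\Delta f}{1+\Delta(U-p)}*B .
\end{equation}
The factor in $W_f$ is $(f(p)-f(q))/(U(p)-U(q))$. Since $[T,g]=(g(q)-g(p))*T$, we have
\begin{equation}\label{Wid}
[W_f,U]=[B,f],\qquad [W_f,g]=[W_g,f].
\end{equation}
Consider the system
\begin{equation}\label{sys}
\dot U=f-\xi f,\qquad \dot\Psi=W_f\Psi,\qquad \dot v=\Psi^{-1}(f\psi),
\end{equation}
with $U=p$, $\Psi=1$, $v=0$ at $t=0$.

\begin{lemma}\label{l-diag}
Let $f$ be any series in $t$ with coefficients in $A$. Then the formal solution $\Psi$ of \eqref{sys} preserves \eqref{metric}, and along the curve $v(t)$
\begin{equation}\label{diag}
\cU=\Psi^{-1}U\,\Psi,\qquad C_a=\Psi^{-1}\Big(\frac{\Psi a}{\psi}\Big)\Psi .
\end{equation}
\end{lemma}

\begin{proof}
If $\Psi$ is orthogonal modulo $t^k$, then $B$ and $W_f$ are skew-symmetric modulo $t^k$. So $\Psi$ is orthogonal modulo $t^{k+1}$.

Put $\hat\cU=\Psi^{-1}U\Psi$ and $\hat C=\Psi^{-1}f\Psi$. These operators commute, and $\hat C1=\dot v$. Since $[D,f]=\xi f$, the first identity \eqref{Wid} gives
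$$
\pal_t\hat\cU=\Psi^{-1}\big(\dot U-[W_f,U]\big)\Psi=\Psi^{-1}\big(f-[D+B,f]\big)\Psi=\hat C-[\mu,\hat C].
$$
By Lemma \ref{l-comm} these conditions determine $\hat\cU$ recursively from the curve $v(t)$. They also hold for $\cU(v(t))$, so the two series coincide. The formula for $C_a$ follows from the same lemma.
\end{proof}

\begin{lemma}\label{l-ck}
Let $\|a\|_r\leq1$. Close the system \eqref{sys} either by $f=\Psi a/\psi$ or by $f=a$. Then $U-p$, $\Psi-1$ and $v$ have a common convergent majorant $Y(t,s)$, independent of $a$, with $Y(0,s)=0$.
\end{lemma}

\begin{proof}
We have $a\ll(1-s/r)^{-1}$. Suppose that $U-p\ll Y$ and $\Psi-1\ll Y$ for some $Y=O(t)$. Expanding the inverses in geometric series, we find
$$
\Psi^{\pm1},\ \psi^{\pm1},\ f\ \ll\ G_1(s,Y),
$$
where $G_1$ is a fixed convergent series with nonnegative coefficients. No derivative of $Y$ occurs here. In \eqref{BW} and \eqref{sys} the operations of Lemma \ref{l-maj}(iii) are applied only to $f$, $U-p$ and $\Psi$, and are never composed with each other. Hence all right hand sides of \eqref{sys} are
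$$
\ll G(s,Y,\pal_sY),
$$
where $G$ is another fixed convergent series with nonnegative coefficients. The same implication holds modulo any power of $t$.

Let $Y$ be the solution of
$$
\pal_tY=G(s,Y,\pal_sY),\qquad Y(0,s)=0.
$$
Its coefficients are nonnegative, and it converges by the classical Cauchy--Kovalevskaya theorem. Induction on the power of $t$ shows that it is the required majorant.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}$\Rightarrow${\rm (i)} in Theorem \ref{t-main}]
Take $f=\Psi a/\psi$, so that $v=ta$. The coefficients of $t^k$ in $U$ and $\Psi$ are homogeneous polynomials of degree $k$ in $a$. They define series $U(v)$ and $\Psi(v)$ satisfying \eqref{diag}. By Lemmas \ref{l-ck} and \ref{l-maj}, for every $r$ there are $\delta>0$ and $r_0\in(0,r]$ such that the series for $U$, $\Psi^{\pm1}$ and $\psi^{\pm1}$ converge uniformly for $\|v\|_r<\delta$, in the norms of all $A_{r'}$ with $r'\leq r_0$. By \eqref{diag} the product is holomorphic in $v$, and
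\begin{equation}\label{bound}
\|C_a(v)b\|_{r'}\leq c\,\|a\|_{r'}\|b\|_{r'}\qquad\text{for }\ \|v\|_r<\delta,\quad r'\leq r_0 .
\end{equation}
Cauchy's inequalities and polarization give convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-can}]
Define an $A$-valued 1-form by $\vartheta(a)=\Psi a/\psi$. By \eqref{diag} it sends $\circ$ to the pointwise product, $e$ to $1$ and $E$ to $U$. It sends the metric to the form with density $\psi^2\omega$, and $\mu$ to $\psi^{-1}(D+B)\psi$. For small $v\in A_r$ the function $U$ is an embedding, and $B$ is of Cauchy type of order zero by Lemma \ref{l-maj}. This proves the last assertion.

Put $f=\vartheta(a)$ and $\Omega=(\pal_a\Psi)\Psi^{-1}$. Substituting \eqref{diag} in \eqref{main} and using \eqref{Wid}, we obtain
$$
[\Omega-W_f,U]=\pal_aU-f+\xi f .
$$
The left hand side has an analytic kernel, with zero diagonal entries at the isolated points. The right hand side is a multiplication operator. So both vanish. By Lemma \ref{l-comm}, $\Omega-W_f$ is then a multiplication operator. It is also skew-symmetric, hence zero. Thus
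\begin{equation}\label{pfaff}
\pal_aU=f-\xi f,\qquad \pal_a\Psi=W_f\Psi,\qquad f=\vartheta(a).
\end{equation}
For $g=\vartheta(b)$ this gives $\psi\,\pal_ag=[W_f,g]\psi$, which is symmetric in $a$ and $b$ by \eqref{Wid}. So $\vartheta$ is closed, and $\vartheta=du$ for a convergent series $u$ with $u(0)=0$. The first equation \eqref{pfaff} gives $U=p+u-\xi u$, and \eqref{can} follows.

By \eqref{pfaff}, the formal curve defined by $u(v(t))=ta$ solves \eqref{sys} with $f=a$. Lemma \ref{l-ck} shows that the inverse change of coordinates converges.
\end{proof}

\begin{remark}
By \eqref{pfaff} the operator $V=\Psi\mu\Psi^{-1}$ satisfies $dV=[W_{du},V]$. For finite $\Sigma$ this is the isomonodromy system of \cite{D}.
\end{remark}

\begin{proof}[End of the proof of Theorem \ref{t-wdvv}]
Write \eqref{Q} as $Q=m(\tau)+K(\tau)$, the sum of a function and an integral operator. We first find $U_0(\tau)$ and $\Psi_0(\tau)$ such that $Q=\Psi_0^{-1}U_0\Psi_0$, $U_0(0)=p$ and $\Psi_0(0)=1$. With $\Omega=(\pal_\tau\Psi_0)\Psi_0^{-1}$ this amounts to
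$$
\pal_\tau U_0+[U_0,\Omega]=m_\tau+N,\qquad N=\big([\Psi_0,m_\tau]+\Psi_0K_\tau\big)\Psi_0^{-1}.
$$
The matrix units span an ideal, and $[\Pi,m_\tau]$ has an analytic kernel. So if $\Psi_0-1\ll Y$, then $N$ has a kernel $N(p,q)\ll G_1(\tau,s,Y)$ with respect to $\omega$, for a fixed convergent $G_1$. Let $J$ be the principal value operator with the kernel $1/(p-q)$. Let $N^{\rm diag}$ be the function equal to the diagonal entry of $N$ at each isolated point and to zero on the curves. The equation is satisfied if
$$
\pal_\tau U_0=m_\tau+N^{\rm diag},\qquad
\pal_\tau\Psi_0=\Big(\frac{N(p,q)}{1+\Delta(U_0-p)}*J\Big)\Psi_0 .
$$
The proof of Lemma \ref{l-ck}, with $\tau$ as the time, gives convergent majorants for $U_0$ and $\Psi_0$.

Now use $U_0$ and $\Psi_0$ as initial data for
$$
\dot U=\pal_\tau f,\qquad\dot\Psi=W_f\Psi,\qquad f=\Psi a/\psi,
$$
where $W_f$ is formed with $B=(\pal_\tau\Psi)\Psi^{-1}$. By \eqref{Wid}, $\pal_t(\Psi^{-1}U\Psi)=\pal_\tau(\Psi^{-1}f\Psi)$. As in Lemma \ref{l-diag}, it follows that \eqref{diag} holds for the solution of \eqref{main} in case (b) along $v=ta$. Replace $\tau$ by $s$ in all majorants. Then Lemma \ref{l-maj} remains valid, and its part (iii) also covers $\pal_\tau$. The proof of Lemma \ref{l-ck} therefore applies to $U-U_0$ and $\Psi-\Psi_0$. Convergence follows from \eqref{diag} as before.
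\end{proof}

\section{Operators of higher order}\label{s-div}

It remains to prove (i)$\Rightarrow$(ii) in Theorem \ref{t-main}. Let $\mu$ have order $m\geq2$. By skew-symmetry $P_+$ and $P_-$ have equal orders, so there is a curve $\Sigma_0$ on which $P=P_+$ has order $m$. We will show that convergence forces the leading symbol of $\cU$ to be an entire function along lines. This is incompatible with the nonlinear equation which that symbol satisfies.

Fix $g\in A$ and put $a=p+\epsilon g$ with $|\epsilon|\leq1$. The constants $c\geq1$ below may depend on $g$, but not on $\epsilon$, $n$ or $j$. Write
$$
\cU(ta)=\sum_k\cU_kt^k,\qquad C_a(ta)=f(\cU),\qquad f=\sum_kf_kt^k,\quad f_0=a .
$$
By \eqref{calc} and \eqref{main},
\begin{gather}
Z_k:=\sum_{l\geq1}\ \sum_{\substack{k_0+\dots+k_l=k\\ k_1,\dots,k_l\geq1}}
\frac1{2\pi i}\oint f_{k_0}(\zeta)\,R_\zeta\,\cU_{k_1}R_\zeta\cdots\cU_{k_l}R_\zeta\,d\zeta,\label{rec1}\\
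f_k=-Z_k1\quad(k\geq1),\qquad (k+1)\,\cU_{k+1}=f_k+Z_k-[\mu,f_k+Z_k].\label{rec2}
\end{gather}
This recursion presents $\cU_k$ and $Z_k$ as linear combinations of \emph{words}
$$
e_{\alpha_0}\,\mu\,e_{\alpha_1}\,\mu\cdots\mu\,e_{\alpha_l},\qquad l\leq k .
$$
In a word $\mu$ is treated as a formal letter. It is replaced by the actual operator when $Z_k1$ is computed.

Choose $\rho>0$ so small that $p$, $g$, the coefficients of $P_\pm$ and the kernel of $K$ have finite norms with $r=3\rho$. We also require that $p$ embed the disjoint union of the annuli $\big|\log|z|\big|\leq2\rho$ and the isolated points.

\begin{lemma}\label{l-gev}
For $n\geq2$ the coefficients of the words in $\cU_n$ satisfy
$$
\sum|{\rm coefficient}|\;e^{\rho(|\alpha_0|+\dots+|\alpha_l|)}\leq n^{cn}.
$$
\end{lemma}

\begin{proof}
Fix $n$. Put $r_k=2\rho-\rho k/n$ and $L=c_1n^{2m}$, with a large constant $c_1$. Give combinations of words the submultiplicative norm
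$$
\|T\|_r=\sum|{\rm coefficient}|\;L^l\,e^{r(|\alpha_0|+\dots+|\alpha_l|)}.
$$
We have
\begin{equation}\label{loss}
\|\mu h\|_{r-\delta}\leq c\,\delta^{-m}\|h\|_r,\qquad0<\delta\leq r\leq2\rho .
\end{equation}
Use this with $\delta=\rho/2n^2$ for each letter. For words with at most $n$ letters we obtain $\|T1\|_{r_k}\leq\|T\|_{r_{k-1/2}}$.

For $k<n$ put $b_k=\|f_k\|_{r_k}+\|Z_k\|_{r_k}$. By \eqref{rec2}, $\|\cU_{k+1}\|_{r_k}\leq L^2b_k$, and $b_k\leq2\|Z_k\|_{r_{k-1/2}}$ for $k\geq1$. In \eqref{rec1} integrate over the images of the circles $|z|=e^{\pm r_{k-1}}$ and over fixed small circles around the isolated points. On this contour $|f_{k_0}|\leq b_{k_0}$ and $\|R_\zeta\|_{r_{k-1/2}}\leq cn^2\leq L$. Consequently
$$
b_k\leq\sum_{l\geq1}L^{5l}\sum_{k_0+\dots+k_l=k}b_{k_0}b_{k_1-1}\cdots b_{k_l-1},\qquad b_0\leq c.
$$
So the $b_k$ are dominated by the Taylor coefficients of the solution of
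$$
b=c+b\sum_{l\geq1}(L^5tb)^l .
$$
This solution is a fixed analytic function of $L^5t$. Hence $b_k\leq c^{k+1}L^{5k}$, and $\|\cU_n\|_\rho\leq L^2b_{n-1}\leq n^{cn}$.
\end{proof}

In all words replace $\mu$ by $P$ and restrict the functions to $\Sigma_0$. This gives differential operators $\tilde\cU_k$ on $\Sigma_0$. Their generating series satisfies
\begin{equation}\label{tilde}
\pal_t\tilde\cU=f(\tilde\cU)-[P,f(\tilde\cU)],\qquad\tilde\cU_0=p,
\end{equation}
with the same series $f$. Below $z^j$ denotes the monomial on $\Sigma_0$.

\begin{lemma}\label{l-cmp}
For $n\geq2$ and $j\geq0$ we have $\|(\cU_n-\tilde\cU_n)z^j\|_0\leq n^{cn}e^{-\rho j/4}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-gev} it suffices to treat one word, in which every $e_\alpha$ has been divided by $e^{\rho|\alpha|}$. Its contribution is a sum of at most $n$ terms $T_1(\mu-P)T_2z^j$, where $T_1$ is a word in $\mu$ and $T_2$ is a word in $P$.

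On the annulus $e^{-\rho}\leq|z|\leq e^{-\rho/4}$ we have $|z^j|\leq e^{-\rho j/4}$. Since $T_2$ is a differential operator, Cauchy's inequalities bound $T_2z^j$ by $(cn)^{mn}e^{-\rho j/4}$ on the circle $|z|=e^{-\rho/2}$.

If a function on $\Sigma_0$ extends to this circle and is bounded by $1$ there, then its coefficient of $z^k$ is at most $e^{\rho k/2}$, for all $k\in\mathbb Z$. Hence
$$
\mu-P=(P_--P)(1-\Pi)+K
$$
sends it to an element of $A_{\rho/4}$ of norm at most $c$. Finally, by \eqref{loss} the norm of $T_1:A_{\rho/4}\to A_0$ is at most $(cn)^{mn}$.
\end{proof}

A commutator with $P$ raises the order by at most $m-1$. By induction \eqref{tilde} shows that $\tilde\cU_k$ has order at most $(m-1)k$. Let $y_k(z)$ be its coefficient of $(z\pal_z)^{(m-1)k}$, and put
$$
y(t,z,\eta)=\sum_ky_k(z)\,\eta^{(m-1)k}\,t^k .
$$
Let $P=\beta(z)(z\pal_z)^m+\dots$. Since $m\geq2$, neither the $f_k$ with $k\geq1$ nor the first term on the right of \eqref{tilde} contributes to the leading symbols. Therefore
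\begin{equation}\label{hopf}
\pal_ty=-H\big(y+\epsilon g(y)\big),\qquad y|_{t=0}=p(z),\qquad
H=m\beta\,\eta^{m-1}z\pal_z-z\beta'\eta^m\pal_\eta .
\end{equation}
Fix a point $z_0$ of the unit circle with $\beta(z_0)\neq0$.

\begin{lemma}\label{l-ent}
If the Frobenius manifold is convergent, then $|y_n(z_0)|^{1/n}\to0$ uniformly for $|\epsilon|\leq1$.
\end{lemma}

\begin{proof}
Convergence implies that for every $s\in(0,\rho]$ there is $c_s$ with $\|\cU_nz^j\|_0\leq c_s^{\,n+1}e^{sj}$. The value of $z^{-j}\tilde\cU_nz^j$ at $z_0$ is a polynomial in $j$ of degree at most $N=(m-1)n$, and its coefficient of $j^N$ is $y_n(z_0)$. Take the $N$-th finite difference and apply Lemma \ref{l-cmp}. For every $j\geq0$ we get
$$
N!\,|y_n(z_0)|\leq2^N\Big(c_s^{\,n+1}e^{s(j+N)}+n^{cn}e^{-\rho j/4}\Big).
$$
The constant $c$ does not depend on $s$. Choose $s=\rho/8c$ and $j=\lceil4c\rho^{-1}n\log n\rceil$. Then the right hand side is at most ${\rm const}^n\,n^{n/2}$, while $N!\geq n!$.
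\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t-main}]
Assume convergence, and expand $y=y^0+\epsilon y^1+O(\epsilon^2)$. By \eqref{hopf},
$$
(\pal_t+H)y^0=0,\qquad(\pal_t+H)y^1=-Hg(y^0)=\pal_tg(y^0),\qquad y^1|_{t=0}=0.
$$
Hence $y^1=t\,\pal_tg(y^0)$. Restrict to $z=z_0$, $\eta=1$. By Lemma \ref{l-ent} and Cauchy's inequality in $\epsilon$, both $y^0(t)$ and $y^1(t)$ are entire, for every choice of $g\in A$.

The function $y^0$ does not depend on $g$. It is not constant, because its derivative at $t=0$ is $-m\beta(z_0)z_0p'(z_0)$. So it takes some value $p_1\notin\Sigma$. For $g=1/(p-p_1)$ the function $t\,\pal_tg(y^0)$ has a pole. This contradiction completes the proof.
\end{proof}

\section{Relation with integrable hierarchies}\label{s-hier}

\begin{proof}[Proof of Theorem \ref{t-hod}{\rm (i)}]
Put $\varphi=\nabla h$. The density $h$ is conserved by $v_t=a\circ v_x$ if and only if the 1-form $\langle\varphi,a\circ dv\rangle$ is closed. This means that the Hessian $b\mapsto\pal_b\varphi$ commutes with $C_a$. If $a$ is an embedding, Lemma \ref{l-comm} applies with $C_a$ in place of $\cU$. It shows that the Hessian is the operator of multiplication by $\pal_e\varphi$:
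\begin{equation}\label{cons}
\pal_b\varphi=b\circ\pal_e\varphi,\qquad b\in A.
\end{equation}
Conversely, every solution of \eqref{cons} is the gradient of a density conserved by all primary flows.

The system \eqref{S} is compatible, because the $C_b$ commute and $\pal_aC_b=\pal_bC_a$. Integrating it along rays and using \eqref{bound}, we obtain
$$
\|S_n(v)a\|_{r'}\leq\frac{(c\|v\|_r)^n}{n!}\,\|a\|_{r'},\qquad r'\leq r_0 .
$$
So if $\sum a_n\tau^n/n!$ converges in one of the spaces $A_{r'}$, then $\sum S_na_n$ is a convergent solution of \eqref{cons}. Its restriction to the line $v=\tau e$ is $\sum a_n\tau^n/n!$.

On the other hand, \eqref{cons} expresses all derivatives of $\varphi$ at the origin through the vectors $a_n=\pal_e^n\varphi(0)$. Hence every convergent solution equals $\sum S_na_n$ with these $a_n$.
\end{proof}

We cannot apply the inverse function theorem of Banach spaces to \eqref{hod}, since convergent series may shrink the domain of analyticity. The next lemma replaces it.

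\begin{lemma}\label{l-inv}
Let $\varphi$ be a convergent solution of \eqref{cons} such that $\pal_e\varphi(0)$ has no zeros. Then the formal inverse of $v\mapsto\varphi(v)-\varphi(0)$ is convergent. The estimates depend only on bounds of the form $\|\pal_e^n\varphi(0)\|_r\leq c^{n+1}n!$ and $\|1/\pal_e\varphi(0)\|_r\leq c$.
\end{lemma}

\begin{proof}
Decreasing $r$ if necessary, let $\|a\|_r\leq1$. Define a formal curve by $\varphi(v(t))=\varphi(0)+ta$, and put $\chi_n=(\pal_e^n\varphi)(v(t))$ for $n\geq1$. Since $\pal_eC_b=\pal_bC_e=0$, equation \eqref{cons} gives $\dot v\circ\chi_1=a$ and $\dot\chi_n=\dot v\circ\chi_{n+1}$. By \eqref{pfaff} the system \eqref{sys} holds along the curve, with
$$
f=\frac{\Psi a}{\Psi\chi_1},\qquad \dot\chi_n=\Psi^{-1}(f\,\Psi\chi_{n+1}).
$$
There is a series $c(s)$ with $\chi_n(0)\ll\pal_s^{n-1}c(s)$ for all $n\geq1$. Add the relations $\chi_n-\chi_n(0)\ll\pal_s^{n-1}Y$ to the induction hypothesis in the proof of Lemma \ref{l-ck}. Then $f$ still has a majorant $G_1(s,Y)$. By the Leibniz rule,
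$$
\dot\chi_n\ll G_1^3\,\pal_s^n\big(c(s)+Y\big)\ll\pal_s^{n-1}\Big[G_1^3\,\pal_s\big(c(s)+Y\big)\Big].
$$
The induction therefore goes through after adding the expression in square brackets to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-hod}{\rm (ii)}]
Let $T(x)$ be the operator of multiplication by $v_0'(x)$ at the point $v_0(x)$. By \eqref{bound} it is holomorphic and invertible on $A_{r'}$ for small $x$ and $r'$. If $h$ exists, then $\phi(x,\tau)=\nabla h(v_0(x)+\tau e)$ satisfies
\begin{equation}\label{linck}
\pal_\tau\phi=T(x)^{-1}\pal_x\phi,\qquad\phi(x,0)=xe .
\end{equation}
This is a linear Cauchy--Kovalevskaya problem with bounded operator coefficients, so it has a unique holomorphic solution. By part (i), there is a first integral $h$, unique up to a constant, with $\nabla h(\tau e)=\phi(0,\tau)$. The functions $\phi$ and $\nabla h(v_0(x)+\tau e)$ both solve $\pal_x\phi=T\pal_\tau\phi$, and they agree at $x=0$. So they coincide, and $\nabla h(v_0(x))=xe$.

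In particular $\nabla h(0)=0$ and $\pal_e\nabla h(0)=1/v_0'(0)$. Lemma \ref{l-inv} applies to $\varphi=\nabla h-t\nabla g$, uniformly for small $t$, and the coefficients of the inverse are holomorphic in $t$. Evaluating the inverse at $xe+t\nabla g(0)$ gives a holomorphic solution of \eqref{hod}. The solution is unique even as a formal series, so $v(x,0)=v_0(x)$. Differentiating \eqref{hod} and using \eqref{cons}, we get
$$
\pal_e\varphi\circ v_x=e,\qquad\pal_e\varphi\circ v_t=\nabla g .
$$
Hence $v_t=\nabla g\circ v_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-toda}]
We use the following facts from \cite[Sections 1 and 2]{CDM}. A tangent vector to $M_0$ is a pair $(X,\bar X)=(\delta\lambda,\delta\bar\lambda)$, where $X$ contains the powers $z^n$ with $n\leq0$ and $\bar X$ those with $n\geq-1$. The function $\log(z(w)/w)$ and the numbers $\bar u_0$, $\log\bar u_{-1}$ are flat coordinates. The charge is $1$, and
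$$
e=(-1,1),\qquad E=(\lambda-z\lambda',\ \bar\lambda-z\bar\lambda').
$$
The description of the idempotents given there says that the map
$$
(X,\bar X)\mapsto f=\frac{\lambda'\bar X-\bar\lambda'X}{w'}=\bar X-\frac{\bar\lambda'}{w'}\,\delta w,\qquad \delta w=X+\bar X,
$$
sends the product to the pointwise product, and the metric to \eqref{metric} with $\omega$ as in \eqref{toda}.

This map sends $E$ to $p$. Under our assumptions it is bijective, with the inverse
$$
\bar X=z\bar\lambda'\,\Pi h,\qquad X=-z\lambda'\,(1-\Pi)h,\qquad h=\frac{w'f}{z\lambda'\bar\lambda'} .
$$
A variation $T(w)$ of the flat coordinate $\log(z(w)/w)$ corresponds to $\delta w=-zw'T(w)$. Hence the Taylor coefficients of the product in flat coordinates are built from multiplications, $\Pi$ and $\pal_z$, and are bounded. So the germ is a tame formal Frobenius manifold in our sense.

It remains to compute $\mu$. The field $E$ acts on $\log(z(w)/w)$ as $-w\pal_w$. Also $E\bar u_0=\bar u_0$ and $E\log\bar u_{-1}=2$. Therefore $\mu+\frac12=1-\nabla E$ sends $T$ to $\pal_w(wT)$, sends $\delta\bar u_0$ to zero and preserves $\delta\bar u_{-1}$. The new value of $\delta w$ is $z\pal_z$ applied to
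$$
\frac{w\,\delta w}{zw'}=w\,\Pi h-\frac{wf}{z\bar\lambda'}=\bar\lambda\,\Pi h-\lambda\,(1-\Pi)h-ph .
$$
The new $\bar X$ is the sum of the positive powers in the new $\delta w$ and of $\delta\bar u_{-1}/z$. The term $\lambda(1-\Pi)h$ has no positive powers, and the coefficient of $z^{-1}$ in $\bar\lambda\,\Pi h$ is $-\delta\bar u_{-1}$. So the new $\bar X$ equals $z\pal_z\big(\bar\lambda\,\Pi h-\Pi(ph)\big)$. Using $\bar\lambda-\bar\lambda'w/w'=p$, we arrive at
$$
\Big(\mu+\frac12\Big)f=[\,p,\ z\pal_z\Pi\,]\,h+\frac{z\bar\lambda'}{w'}\,\pal_z\Big(\frac{wf}{z\bar\lambda'}\Big).
$$
This is an operator of Cauchy type of order one, with $\xi=(w/w')\pal_z$. Off the diagonal its kernel with respect to $\omega$ is $-z\zeta\,(p(z)-p(\zeta))/(z-\zeta)^2$. This gives \eqref{toda}.

Finally, by \cite{CDM} the flow $-\pal/\pal\bar s_1$ is the primary flow of the vector $(-\bar u_{-1}/z,\ \bar u_{-1}/z)$. This vector corresponds to $f=\bar u_{-1}/z$, which is an embedding of the circle. So Theorem \ref{t-hod}(i) applies.
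\end{proof}

\section{Concluding remarks}

Semisimple Frobenius manifolds with a continuum of canonical coordinates turn out to be abundant. The skew-symmetric matrix of the finite-dimensional theory is replaced by a kernel with a simple pole on the diagonal. Among operators of Cauchy type, the only further term compatible with convergence is a vector field, and the 2D Toda manifold makes use of it.

Our results are local, and several questions remain open. The first is to find a complete set of first integrals of the system \eqref{pfaff}, which would play the role of the Stokes matrix. For $\xi\neq0$ the operator \eqref{lin} involves derivatives in both $\zeta$ and $p$, in general with complex characteristics, so the usual definition of monodromy does not apply.

The second question concerns self-intersections of the curve $E_0(\Sigma)$. Unlike coincidences of finitely many eigenvalues, they can persist under perturbation. Theorem \ref{t-wdvv} applies at such points, but it does not say which series $Q$ admit an Euler vector field.

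It would also be interesting to decide convergence for grading operators outside the algebra \eqref{cauchy}, for instance for pseudodifferential operators of fractional order, and to classify the dispersive deformations of the hierarchies constructed here.

\end{document}
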